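\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\gap}{\par\vspace{5pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Torelli theorem for Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Thurston map with at least four postcritical points that are not critical values. We show that $f$ is determined up to isotopy, among Thurston maps of all degrees, by any one of the following: its pullback relation on curves, its Thurston linear operator, its virtual endomorphism of the mapping class group, or its pullback map on Teichm\"uller space. In each degree this applies to all but finitely many postcritically finite rational maps, flexible Latt\`es maps aside. The number four is optimal: every strictly preperiodic quadratic polynomial with five postcritical points has the same pullback map as a rational map of degree four. We also find exactly which quadratic Thurston maps are determined by these invariants.
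\end{abstract}

\tableofcontents

\section{Introduction}

A mapping class of a sphere with at least five marked points is determined by its action on simple closed curves, and also by its action on Teichm\"uller space. Thurston maps, the postcritically finite branched self-covers of the sphere, are the noninvertible counterparts of mapping classes. For them both actions survive in the form of pullback. These actions underlie Thurston's characterization of rational maps \cite{DH} and the solutions of twisting problems in \cite{BN} and \cite{Lod}. Koch, Pilgrim and Selinger \cite{KPS} studied them systematically as invariants of the map, and showed that if one of these invariants is trivial then so are the others.

This paper asks whether the invariants are complete. To pull back by a Thurston map $f$ with postcritical set $P$, one lifts and then erases the points of $f^{-1}(P)\setminus P$. Erasing can destroy all information: McMullen's construction in \cite{BEKP} gives maps with constant pullback map and arbitrarily large $P$. When $\#P=4$, composing with a flexible Latt\`es map changes none of the invariants, and further coincidences with $\#P=4$ are reported in \cite[\S 2]{FKK}. Pilgrim \cite[\S 4.4]{Pil2} has asked when two Thurston maps have the same pullback relation on curves. For unbranched covers of closed surfaces, where nothing is erased, rigidity theorems of this kind are proved in \cite{ALLX} and \cite{ALLM}. We know of no earlier general result in the positive direction for Thurston maps.
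\gap

\noindent{\bf The invariants.}
Let $A,B\subset S^2$ be finite sets with at least three points. A branched cover $f:(S^2,A)\to(S^2,B)$ is {\em admissible} if $B$ contains $f(A)$ and the set $V_f$ of critical values. A Thurston map with postcritical set $P$ gives an admissible cover with $A=B=P$. Two admissible covers $f,g$ are {\em isotopic} if $g=f\circ h$ for a homeomorphism $h$ isotopic to the identity relative to $A$.

Write $\SSS_A$ for the set of isotopy classes of essential nonperipheral simple closed curves in $S^2\setminus A$, and $\PMod(A)$ for the pure mapping class group. Let $\pi:\TTT_A\to\MMM_A$ be the projection from Teichm\"uller space to moduli space. Following \cite{KPS}, we attach five objects to $f$.
\begin{enumerate}
\item The {\em pullback relation} assigns to $\gamma\in\SSS_B$ the set $f^{-1}(\gamma)\subset\SSS_A$ of classes of its essential nonperipheral preimages.
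\item The {\em linear operator} $\lambda_f:\R[\SSS_B]\to\R[\SSS_A]$ sends $\gamma$ to the sum of those preimages $\delta$, each with weight $1/\deg(f:\delta\to\gamma)$.
\item The {\em virtual homomorphism} $\phi_f:H_f\to\PMod(A)$ is defined by $h\circ f=f\circ\phi_f(h)$ on the finite-index subgroup $H_f<\PMod(B)$ of classes that have such a lift.
\item The {\em pullback map} $\sigma_f:\TTT_B\to\TTT_A$ pulls back complex structures.
\item The {\em correspondence} is the image of the graph of $\sigma_f$ in $\MMM_B\times\MMM_A$.
\end{enumerate}
The relation in \cite{KPS} also records whether $\gamma$ has a trivial preimage. We discard this information, so our positive results hold for that version too.
\gap

\noindent{\bf Main results.}

\begin{thm}\label{thm:main}
Let $f$ be a Thurston map with postcritical set $P$, and suppose $\#(P\setminus V_f)\geq 4$. Let $g:(S^2,P)\to(S^2,P)$ be an admissible cover of any degree. Each of the following conditions implies that $g$ is isotopic to $f$.
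\begin{enumerate}
\item $f^{-1}(\gamma)=g^{-1}(\gamma)$ for every $\gamma\in\SSS_P$.
\item $\lambda_f=\lambda_g$.
\item $\phi_f=\phi_g$ on a finite-index subgroup of $\PMod(P)$.
\item $\sigma_f=\sigma_g$.
\end{enumerate}
\end{thm}

Nothing is assumed about the degree of $g$, its ramification, or its action on $P$. All of these are recovered from a relation on curves that carries no weights.

\begin{cor}\label{cor:main}
Let $f$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item A Thurston map $g$ is combinatorially equivalent to $f$ if and only if $\sigma_g$ and $\sigma_f$ are biholomorphically conjugate.
\item An admissible cover $g:(S^2,P)\to(S^2,P)$ has the same correspondence as $f$ if and only if $g=h_1\circ f\circ h_2$ for homeomorphisms $h_1,h_2$ fixing $P$ pointwise.
\end{enumerate}
In each degree, the hypothesis on $f$ holds for all but finitely many conjugacy classes of postcritically finite rational maps other than flexible Latt\`es maps.
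\end{cor}

Say that $f$ is {\em determined by pullback} if every admissible cover with the same pullback relation is isotopic to $f$. In degree two we decide this in every case.

\begin{thm}\label{thm:quadratic}
A quadratic Thurston map $f$ with postcritical set $P$, $\#P\geq3$, is determined by pullback if and only if either $\#P\geq 6$, or $\#P=5$ and $P$ contains both critical points or neither.

If $\#P=5$ and $P$ contains exactly one critical point, then there is a Thurston map $g$ of degree four with postcritical set $P$ and $\sigma_g=\sigma_f$. If $f$ is rational, then $g$ can be taken rational.
\end{thm}

The exceptional maps with $\#P=5$ have $\#(P\setminus V_f)=3$, so the number four in Theorem \ref{thm:main} is optimal. An example is $z^2+c$ with $c^3+c^2-c+1=0$. Their pullback maps are local biholomorphisms in dimension two, so this coincidence does not come from a factorization through a sphere with three or four marked points.
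\gap

\noindent{\bf Outline.}
In \S 3 we show that the first four invariants determine one another whenever $\sigma_f$ is nonconstant. The main step is in \S 4. Although $\sigma_f$ is typically a strict contraction, it becomes isometric in certain directions when several marked points collide inside a disk on which $f$ is injective. Equality in the limit forces $g$ to be injective on a corresponding disk. In \S 5 we move such disks around the sphere to show that $f$ and $g$ have a common regular value in $P$, and then recover the cover by moving that value. Quadratic maps are treated in \S 6.
\gap

\noindent{\bf Conventions and notation.}
Homeomorphisms and branched covers preserve orientation, and covers have finite degree. For a finite set $Z\subset\rs$, $Q(Z)$ is the space of quadratic differentials that are holomorphic off $Z$ and have at most simple poles on $Z$, with norm $\|q\|=\int|q|$.

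\section{Preliminaries}

\noindent{\bf Equivariance.}
The group $\PMod(A)$ is torsion-free. It is the deck group of $\pi:\TTT_A\to\MMM_A$, and it acts by isometries of the Teichm\"uller metric $d$. For $h\in H_f$,
\begin{equation}\label{eqn:equiv}
\sigma_f(h\cdot\tau)=\phi_f(h)\cdot\sigma_f(\tau),\qquad f^{-1}(h\cdot\gamma)=\phi_f(h)\cdot f^{-1}(\gamma).
\end{equation}
Let $T_\gamma$ be the Dehn twist about $\gamma$. If $\lambda_f(\gamma)=\sum c_\delta\,\delta$ and $m$ is sufficiently divisible, then $T_\gamma^m\in H_f$ and
\begin{equation}\label{eqn:twist}
\phi_f(T_\gamma^m)=\prod_{\delta\in f^{-1}(\gamma)}T_\delta^{\,mc_\delta}.
\end{equation}
See \cite[\S 3]{KPS} and \cite{Pil1}. A multitwist determines its curves and exponents.
\gap

\noindent{\bf Pushforward.}
Let $f,g:(S^2,A)\to(S^2,B)$ be admissible. For each homeomorphism $\varphi:S^2\to\rs$ there are homeomorphisms $\psi,\psi':S^2\to\rs$ and rational maps $F,G$ with
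\begin{equation}\label{eqn:diagram}
\varphi\circ f=F\circ\psi,\qquad \varphi\circ g=G\circ\psi',
\end{equation}
and by definition $\sigma_f[\varphi]=[\psi]$ and $\sigma_g[\varphi]=[\psi']$. The map $\sigma_f$ is holomorphic, and its coderivative at $[\varphi]$ is the pushforward $F_*:Q(\psi(A))\to Q(\varphi(B))$ \cite[\S 3]{DH}. When $\sigma_f=\sigma_g$ we always normalize $\psi'$ to be isotopic to $\psi$ relative to $A$. Then
\begin{equation}\label{eqn:push}
F_*q=G_*q\qquad\mbox{for all }q\in Q(\psi(A)).
\end{equation}
The next lemma is the familiar case of equality from \cite[\S 3]{DH}.

\begin{lemma}\label{lem:equality}
Let $G$ be a nonconstant rational map and $q\in Q(Z)$ nonzero. If $\|G_*q\|=\|q\|$, then $G^*G_*q=(\deg G)\,q$.
\end{lemma}

\pf Over a disk free of critical values, $G_*q=\sum\chi_j^*q$, where the $\chi_j$ are the inverse branches. Equality in the triangle inequality makes the meromorphic functions $\chi_i^*q/\chi_j^*q$ positive almost everywhere, hence constant. So $G^*G_*q/q$ is constant on an open set, and therefore everywhere. Applying $G_*$ shows that the constant is $\deg G$.
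\qed

\section{When two covers have the same invariants}

The following theorem extends \cite[Theorem 5.1]{KPS}, which treats constant $\sigma_f$.

\begin{thm}\label{thm:same}
Let $f,g:(S^2,A)\to(S^2,B)$ be admissible covers with $\sigma_f$ nonconstant. The following are equivalent.
\begin{enumerate}
\item $f^{-1}(\gamma)=g^{-1}(\gamma)$ for every $\gamma\in\SSS_B$.
\item $\lambda_f=\lambda_g$.
\item $\phi_f=\phi_g$ on a finite-index subgroup of $\PMod(B)$.
\item $\sigma_f=\sigma_g$.
\item $d(\sigma_f(\tau),\sigma_g(\tau))$ is bounded on $\TTT_B$.
\end{enumerate}
\end{thm}

The implication $(3)\Rightarrow(4)$ and Lemma \ref{lem:fill} below are versions of the rigidity and irreducibility of monodromy for holomorphic families of Riemann surfaces \cite{IS}, \cite{Shi}. In genus zero they have short proofs by cross-ratios, which we give. The device of restricting to lines in moduli space is taken from \cite[\S 5]{KPS}.

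Let $H<\PMod(B)$ have finite index, and let $u:\TTT_B\to\C\setminus\{0,1\}$ be holomorphic and $H$-invariant. Define a homomorphism $w_u:H\to\Z$ by
\[ \log u(h\cdot\tau)-\log u(\tau)=2\pi i\,w_u(h).\]

\begin{lemma}\label{lem:units}
Let $u,v$ be two such functions. If $w_u$ and $w_v$ agree on some nonzero power of each Dehn twist, then $u/v$ is constant.
\end{lemma}

\pf Place three points of $B$ at $0,1,\infty$ and use the others as coordinates on $\MMM_B$. Let $L\subset\MMM_B$ be a curve along which only one coordinate varies, and let $\widetilde L$ be a component of its preimage in the finite cover $\TTT_B/H$. This is a compact Riemann surface with finitely many punctures. By Picard's theorem $u$ and $v$ are meromorphic at the punctures. A small loop about a puncture represents a power of a Dehn twist, so $u$ and $v$ have the same order there. Hence $u/v$ is constant on $\widetilde L$, and all partial derivatives of $u/v$ vanish.
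\qed

For distinct $p_1,\dots,p_4\in A$, regard the cross-ratio
\[ \rho=\frac{(p_1-p_3)(p_2-p_4)}{(p_1-p_4)(p_2-p_3)}\]
as a function on $\TTT_A$. Then $w_\rho(T_\delta)=0$ unless $\delta$ separates $\{p_1,p_3\}$ from $\{p_2,p_4\}$, or $\{p_1,p_4\}$ from $\{p_2,p_3\}$. By (\ref{eqn:equiv}), $w_{\rho\circ\sigma_f}=w_\rho\circ\phi_f$.

Call $E\subset A$ {\em rigid} if $\rho\circ\sigma_f$ is constant for every cross-ratio of points of $E$. The union of two rigid sets with three common points is rigid, and $A$ is rigid only if $\sigma_f$ is constant. Call an element of $\bigcup_\gamma f^{-1}(\gamma)$ a {\em lifted curve}.

\begin{lemma}\label{lem:fill}
Suppose $\sigma_f$ is nonconstant. If every lifted curve is periodic under $k\in\PMod(A)$, then $k=1$.
\end{lemma}

\pf Suppose $k\neq1$. We claim that some $\delta\in\SSS_A$ has zero intersection number with every lifted curve. This is vacuous if there are no lifted curves. Otherwise $k$ is reducible and of infinite order, so its canonical reduction system is nonempty, and no $k$-periodic curve crosses that system \cite{BLM}. This proves the claim.

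The curve $\delta$ splits $A$ into sets $A_1,A_2$ with at least two points each. For $p_1,p_2\in A_1$ and $p_3,p_4\in A_2$, the homomorphism $w_\rho$ vanishes on twists about lifted curves. By (\ref{eqn:twist}) and Lemma \ref{lem:units}, with $v$ constant, $\rho\circ\sigma_f$ is constant. Varying the pair in $A_1$ shows that $A_1\cup\{p_3,p_4\}$ is rigid, and likewise $A_2\cup\{p_1,p_2\}$ is rigid. So $A$ is rigid, a contradiction.
\qed

\pf (of Theorem \ref{thm:same}) Put $H=H_f\cap H_g$, and $k_h=\phi_g(h)^{-1}\phi_f(h)$ for $h\in H$. The implication $(3)\Rightarrow(2)$ follows from (\ref{eqn:twist}), while $(2)\Rightarrow(1)$ and $(4)\Rightarrow(5)$ are trivial.

$(1)\Rightarrow(3)$. By (\ref{eqn:equiv}), $k_h$ preserves each finite set $f^{-1}(\gamma)$. Lemma \ref{lem:fill} gives $k_h=1$.

$(5)\Rightarrow(3)$. Fix $\tau$. The distances
\[ d(k_h\cdot\sigma_f(\tau),\sigma_g(\tau))=d(\sigma_f(h\cdot\tau),\sigma_g(h\cdot\tau))\]
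are bounded, so $k_h$ takes finitely many values. The level sets of $h\mapsto k_h$ are the cosets of the subgroup on which $\phi_f=\phi_g$.

$(2)\Rightarrow(4)$. For a cross-ratio $\rho$, put $u=\rho\circ\sigma_f$ and $v=\rho\circ\sigma_g$. Since $1-\rho$ is also a cross-ratio, (\ref{eqn:twist}) and Lemma \ref{lem:units} give constants with $v=cu$ and $1-v=c'(1-u)$. If $u$ is nonconstant, this forces $v=u$.

If $u$ is constant, then $E=\{p_1,\dots,p_4\}$ is rigid. Choose $p\in A$ with $E\cup\{p\}$ not rigid. No set consisting of $p$ and three points of $E$ is rigid. So the cross-ratios of $(p_1,p_2,p,p_3)$ and of $(p_1,p_2,p,p_4)$ are the same for $f$ and $g$. They determine $\rho$, and again $v=u$.

Thus $\pi\circ\sigma_g=\pi\circ\sigma_f$, and $\sigma_g=k\cdot\sigma_f$ for some $k\in\PMod(A)$. By (\ref{eqn:equiv}), $\phi_g=k\phi_fk^{-1}$ on $H$. By (\ref{eqn:twist}), $k$ carries $f^{-1}(\gamma)$ to $g^{-1}(\gamma)=f^{-1}(\gamma)$ for every $\gamma$. Lemma \ref{lem:fill} gives $k=1$.
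\qed

The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ did not use that $\sigma_f$ is nonconstant.

\section{Univalent branches}

Throughout this section $f,g:(S^2,A)\to(S^2,B)$ are admissible covers with $\sigma_f=\sigma_g$, and $D\subset S^2$ is a closed Jordan domain whose boundary misses $B$. A {\em branch of $f^{-1}$ over $D$} is a continuous map $\xi:D\to S^2$ with $f\circ\xi=\id$. We say that $g$ {\em shares} $\xi$ if there is a branch $\xi'$ of $g^{-1}$ over $D$ such that
\[ \xi'(f(a))=a\qquad\mbox{for all }a\in A\cap\xi(D).\]
In that case each such $a$ is a noncritical point of $g$, and $g(a)=f(a)$.

\begin{prop}\label{prop:share}
If $\#A\geq5$, then $g$ shares every branch of $f^{-1}$ whose image contains at least four points of $A$.
\end{prop}

\noindent{\bf Rescaling.}
Fix a branch $\xi$ of $f^{-1}$ over $D$. We pinch $\partial D$ and look at the limit from inside $D$. Choose a homeomorphism $\varphi:S^2\to\rs$ taking $D$ to the closed unit disk, and write $z_b=\varphi(b)$ for $b\in B\cap D$. For $n\geq1$ choose a homeomorphism $\varphi_n$ that equals $\varphi$ on $B\cap D$ and equals $n\varphi$ outside $D$. Let $F_n,G_n,\psi_n,\psi_n'$ be the corresponding maps in (\ref{eqn:diagram}).

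The map $\xi_n=\psi_n\circ\xi\circ\varphi_n^{-1}$ is a univalent meromorphic branch of $F_n^{-1}$ on $\{|z|<n\}$. Normalize $\psi_n$ by a M\"obius transformation so that
\[ \xi_n\to\id\quad\mbox{locally uniformly on }\C.\]
By the area theorem it suffices to arrange $\xi_n(z)=z+O(z^3)$ at the origin. It follows that $F_n\to\id$ locally uniformly on $\C$.

If $a\in A\cap\xi(D)$, then $\psi_n(a)\to z_{f(a)}$, and these limits are distinct. If $a\in A\setminus\xi(D)$, then $\psi_n(a)$ is omitted by $\xi_n$ and so tends to $\infty$. Let $Z\subset\rs$ be the set of all these limits.

The maps $G_n$ have fixed degree. Pass to a subsequence along which their coefficients converge projectively. Then $G_n$ converges to a rational map $G$, possibly constant, locally uniformly off a finite set $E$.

\begin{lemma}\label{lem:limit}
If $\#Z\geq4$, then $G$ is nonconstant and $G^*q=(\deg G)\,q$ for every $q\in Q(Z)$.
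\end{lemma}

\pf Let $q\in Q(Z)$ be nonzero. For each point of $Z$ select one point of $\psi_n(A)$ converging to it. Moving the poles of $q$ to these points gives $q_n\in Q(\psi_n(A))$ with $\|q_n-q\|\to0$. Let $\mu$ be a continuous Beltrami differential with compact support in $\C$. By (\ref{eqn:push}),
\[ \int(G_n^*\mu)\,q_n=\int(F_n^*\mu)\,q_n.\]
Pullback preserves the supremum norm of $\mu$, and $F_n^*\mu\to\mu$ pointwise on $\C$. By dominated convergence,
\[ \int(G_n^*\mu)\,q\longrightarrow\int\mu\,q.\]
Suppose $G$ is constant. Choose $\mu$ supported away from its value, with $\int\mu q\neq0$. Then $G_n^*\mu\to0$ almost everywhere, a contradiction. So $G$ is nonconstant, and $G_n^*\mu\to G^*\mu$ almost everywhere. Hence $\int\mu\,G_*q=\int\mu\,q$ for all $\mu$, that is, $G_*q=q$. Now apply Lemma \ref{lem:equality}.
\qed

The critical values of $G_n$ do not collide in $\C$. The next lemma uses this to control $G_n$ near the points of $E$.

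\begin{lemma}\label{lem:branch}
Let $\Delta\subset\C$ be a closed round disk, and let $\chi$ be a branch of $G^{-1}$ on a neighborhood of $\Delta$. For large $n$ there are branches $\chi_n$ of $G_n^{-1}$ on $\Delta$ that converge uniformly to $\chi$ in the spherical metric.
\end{lemma}

\pf Call a point {\em special} if it is one of the $z_b$ or lies in $\chi^{-1}(E)$. After enlarging $\Delta$ slightly, no special point lies on its boundary. Remove from $\Delta$ open disks of small radius $\varepsilon$ about the special points, leaving a compact set $\Omega$. Near $\chi(\Omega)$ the maps $G_n$ converge uniformly to the injective map $G$. So for large $n$ there are branches $\chi_n$ of $G_n^{-1}$ on $\Omega$ converging uniformly to $\chi$.

For large $n$, a removed disk contains no critical value of $G_n$ except possibly its center. Since $\chi_n$ is single-valued on the boundary circle, it extends over the disk as a branch of $G_n^{-1}$. The extended map is injective. It therefore sends the disk to that side of the image of the circle which does not meet $\chi_n(\Omega)$. This side has small diameter when $\varepsilon$ is small and $n$ is large, so the convergence is uniform on $\Delta$.
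\qed

\begin{lemma}\label{lem:identity}
If $G=\id$, then $g$ shares $\xi$.
\end{lemma}

\pf Lemma \ref{lem:branch} gives branches $\chi_n\to\id$ of $G_n^{-1}$ on the closed unit disk. They extend to $\{|z|\leq n\}=\varphi_n(D)$, because no further point of $\varphi_n(B)$ lies there. Let $a\in A\cap\xi(D)$. Since $\psi_n'(a)=\psi_n(a)\to z_{f(a)}$, for large $n$ we have $\psi'_n(a)=\chi_n(y_n)$ with $y_n\to z_{f(a)}$. But $y_n=G_n(\psi_n'(a))=\varphi_n(g(a))$ belongs to $\varphi_n(B)$, so $y_n=z_{f(a)}$ for large $n$. Take $\xi'=(\psi_n')^{-1}\circ\chi_n\circ\varphi_n$.
\qed

\pf (of Proposition \ref{prop:share}) If $A\subset\xi(D)$ then $\#Z=\#A$. Otherwise $Z$ contains $\infty$ and at least four finite points. In both cases $\#Z\geq5$, so $Q(Z)$ contains two differentials whose quotient $M$ is a M\"obius transformation. Lemma \ref{lem:limit} gives $M\circ G=M$. Hence $G=\id$, and Lemma \ref{lem:identity} applies.
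\qed

\section{Recovering the cover}

Theorem \ref{thm:main} is a consequence of the following nondynamical statement.

\begin{thm}\label{thm:torelli}
Let $f:(S^2,A)\to(S^2,B)$ be admissible, with $\#A\geq5$. Suppose that $A$ contains four noncritical points with distinct images, and that at most one of these images is a critical value. Then every admissible cover $g:(S^2,A)\to(S^2,B)$ that satisfies one of the conditions of Theorem \ref{thm:same} is isotopic to $f$.
\end{thm}

The hypothesis $\#A\geq5$ is needed, since for $\#A=4$ one can precompose $f$ with a flexible Latt\`es map.

\subsection{Arcs}

Fix $a_0\in A$ and $b_0\in B$. In this subsection every cover is admissible, sends $a_0$ to $b_0$, and is noncritical at $a_0$. A {\em path to $b$}, for $b\in B\setminus\{b_0\}$, is a piecewise smooth path from $b_0$ to $b$ whose interior misses $B$ and whose only self-intersections are finitely many transverse double points. An {\em arc} is a path with no double points. Write $e_f(\beta)$ for the endpoint of the lift of $\beta$ under $f$ that starts at $a_0$.

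We remove double points by pushing them off the end of the path. The same move is used by Cui and Wang in \cite[Lemma 3.2]{CW}, which is close to Lemma \ref{lem:arcs}(a) below.

\begin{lemma}\label{lem:finger}
Let $\beta$ be a path to $b$ that is not an arc. There are paths $\beta',\beta''$ to $b$, each with fewer double points than $\beta$, such that for every cover $f$,
\[ e_f(\beta'')\mbox{ is noncritical}\quad\Longrightarrow\quad e_f(\beta)=e_f(\beta').\]
If $\beta$ meets a closed set only at $b_0$, the same can be arranged for $\beta'$ and $\beta''$.
\end{lemma}

\pf Let $t_2$ be the last time at which $\beta:[0,1]\to S^2$ passes through a double point, say $\beta(t_1)=\beta(t_2)$ with $t_1<t_2$. Let $\beta''$ be $\beta|_{[0,t_1]}$ followed by $\beta|_{[t_2,1]}$. To get $\beta'$, replace a short piece of $\beta$ around time $t_1$ by a thin detour that runs along one side of $\beta|_{[t_2,1]}$, turns around $b$, and returns along the other side. Both paths lose the double point $\beta(t_1)$ and gain none.

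Up to homotopy, $\beta'$ is $\beta$ with a loop inserted at time $t_1$. The loop follows $\beta|_{[t_2,1]}$, circles $b$ once, and comes back. If $e_f(\beta'')$ is noncritical, the relevant lift of this loop is closed.
\qed

\begin{lemma}\label{lem:arcs}
Let $f$ be a cover and $b\in B\setminus\{b_0\}$.
\begin{enumerate}
\item[(a)] Let $T$ be $\{b_0\}$, or a union of arcs to regular values of $f$ that meet one another only at $b_0$. Suppose $b\notin T$ is a regular value and $f(a)=b$. Then there is an arc $\alpha$ to $b$, meeting $T$ only at $b_0$, with $e_f(\alpha)=a$.
\item[(b)] If $e_f(\beta)$ is noncritical for every arc $\beta$ to $b$, then $b$ is a regular value.
\end{enumerate}
\end{lemma}

\pf (a) The tree $T$ contains at most one critical value, so $f^{-1}(T)$ is a disjoint union of trees. Hence $S^2\setminus f^{-1}(T\cup B)$ is connected. Join $a_0$ to $a$ through this set, project, and put the result in general position. This gives a path $\beta$ to $b$, meeting $T$ only at $b_0$, with $e_f(\beta)=a$. Every point over $b$ is noncritical, so repeated use of Lemma \ref{lem:finger} turns $\beta$ into an arc with the same properties.

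(b) By Lemma \ref{lem:finger} and induction on the number of double points, $e_f(\beta)$ is noncritical for every path $\beta$ to $b$. Every point of $f^{-1}(b)$ is of the form $e_f(\beta)$.
\qed

\begin{prop}\label{prop:regular}
Let $f,g$ be covers, and let $b_1,b_2\in B\setminus\{b_0\}$ be distinct regular values of $f$. Let $a_2$ be a noncritical point of $g$ with $f(a_2)=g(a_2)=b_2$. Suppose that for every arc $\alpha$ to $b_2$,
\[ e_f(\alpha)=a_2\quad\Longrightarrow\quad e_g(\alpha)=a_2.\]
Then $b_1$ is a regular value of $g$.
\end{prop}

\pf Let $\beta$ be any arc to $b_1$. By Lemma \ref{lem:arcs}(a) there is an arc $\alpha$ to $b_2$, meeting $\beta$ only at $b_0$, with $e_f(\alpha)=a_2$. Let $N$ be a small disk about $b_0$. Define a second arc $\alpha'$ to $b_2$ as follows. It leaves $b_0$ along one side of $\beta$, turns around $b_1$, and returns to $N$ along the other side. It then crosses the sector of $N$ between $\beta$ and $\alpha$, and follows $\alpha$ to the end.

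Up to homotopy, $\alpha'$ is $\alpha$ with a loop $\ell$ inserted at a point of $N$, where $\ell$ follows $\beta$, circles $b_1$ once, and comes back. Since $b_1$ is a regular value of $f$, we have $e_f(\alpha')=a_2$. By hypothesis, the lifts of $\alpha$ and $\alpha'$ under $g$ both end at $a_2$. This point is noncritical for $g$, so the two lifts coincide over the common final segment. Therefore the lift of $\ell$ under $g$ that starts near $a_0$ is closed, which means that $e_g(\beta)$ is noncritical. Now apply Lemma \ref{lem:arcs}(b) to $g$.
\qed

\subsection{Proof of Theorem \ref{thm:torelli}}

\begin{lemma}\label{lem:common}
Let $f,g:(S^2,A)\to(S^2,B)$ be admissible with $\sigma_f=\sigma_g$. Suppose $a\in A$ and $b=f(a)=g(a)$ is a regular value of both maps. If three points of $A$ are sent to $b$ by neither map, then $f$ and $g$ are isotopic.
\end{lemma}

\pf Take $\varphi,\psi,\psi',F,G$ as in (\ref{eqn:diagram}), and let $N$ be a small disk about $\varphi(b)$. For $y\in N$, choose a homeomorphism $\theta$ supported in $N$ with $\theta(\varphi(b))=y$. It lifts to homeomorphisms $\theta_F,\theta_G$, supported in $F^{-1}(N)$ and $G^{-1}(N)$, with $\theta F=F\theta_F$ and $\theta G=G\theta_G$. Thus
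\[ [\theta_F\psi]=\sigma_f[\theta\varphi]=\sigma_g[\theta\varphi]=[\theta_G\psi'].\]
So $\theta_F\psi$ and $\theta_G\psi'$ differ on $A$ by a M\"obius transformation. It fixes three points and is the identity. Evaluating at $a$ shows that the branches of $F^{-1}$ and $G^{-1}$ through $\psi(a)$ agree at $y$. As $y\in N$ is arbitrary, $F=G$. Hence $g=f\circ\psi^{-1}\psi'$, and $\psi^{-1}\psi'$ is isotopic to the identity relative to $A$.
\qed

\pf (of Theorem \ref{thm:torelli}) Let $a_0,\dots,a_3$ be the four points and $b_i=f(a_i)$, numbered so that $b_1,b_2,b_3$ are regular values of $f$. Moving $b_1$ alone, as in the preceding proof, changes the cross-ratio of the $a_i$. So $\sigma_f$ is nonconstant, and $\sigma_g=\sigma_f$ by Theorem \ref{thm:same}.

Let $\alpha_2$ be any arc to $b_2$ with $e_f(\alpha_2)=a_2$. Such arcs exist by Lemma \ref{lem:arcs}(a). Two more applications of that lemma give arcs $\alpha_1,\alpha_3$ to $b_1,b_3$ with $e_f(\alpha_i)=a_i$, such that the three arcs meet only at $b_0$. Let $D$ be a closed disk neighborhood of their union with $D\cap B=\{b_0,\dots,b_3\}$.

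The only possible critical value of $f$ in $D$ is $b_0$, and $a_0$ is noncritical. So there is a branch $\xi$ of $f^{-1}$ over $D$ with $\xi(b_0)=a_0$, and then $\xi(b_i)=a_i$ for all $i$. By Proposition \ref{prop:share}, $g$ shares $\xi$. Hence each $a_i$ is noncritical for $g$, we have $g(a_i)=b_i$, and $e_g(\alpha_2)=a_2$.

Since $\alpha_2$ was arbitrary, Proposition \ref{prop:regular} shows that $b_1$ is a regular value of $g$. Lemma \ref{lem:common}, applied to $a=a_1$ and the three points $a_0,a_2,a_3$, completes the proof.
\qed

\subsection{Dynamical consequences}

\pf (of Theorem \ref{thm:main}) We have $P=V_f\cup f(P)$. So each point of $P\setminus V_f$ has a preimage in $P$, necessarily noncritical. Also $\#V_f\geq2$, so $\#P\geq6$. Theorem \ref{thm:torelli} applies.
\qed

\pf (of Corollary \ref{cor:main}) Equivalent maps have conjugate pullback maps. Conversely, by the theorem of Royden and Earle--Kra \cite{EK}, every biholomorphism between Teichm\"uller spaces of spheres with at least five marked points is induced by a homeomorphism of the marked spheres. After conjugating $g$ by this homeomorphism we have $\sigma_g=\sigma_f$, and Theorem \ref{thm:main} gives (1).

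In (2), the correspondence is unchanged by pre- and postcomposition with pure mapping classes. Suppose $f$ and $g$ have the same correspondence. Then each $\tau\in\TTT_P$ satisfies $\sigma_f(\tau)=k\cdot\sigma_g(h\cdot\tau)$ for some $h,k\in\PMod(P)$. Countably many proper analytic subsets cannot cover $\TTT_P$, so one pair $(h,k)$ works for all $\tau$. The right side is the pullback map of $h^{-1}\circ g\circ k^{-1}$, and this cover is isotopic to $f$ by Theorem \ref{thm:main}.

Finally, a map of degree $d$ has at most $2d-2$ critical values. So the hypothesis of Theorem \ref{thm:main} can fail only if $\#P\leq2d+1$. By Thurston rigidity, flexible Latt\`es maps aside, there are only finitely many conjugacy classes of rational maps with given $d$ and $\#P$ \cite{BBL}.
\qed

\section{Quadratic maps}

\subsection{A quadratic and a quartic cover with the same pullback map}

\begin{prop}\label{prop:example}
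Let $f:(S^2,A)\to(S^2,B)$ be admissible of degree two, with $\#B=5$. Suppose $A$ consists of one critical point, both preimages of one regular value, and one preimage of each of the other two regular values in $B$. Then there is an admissible cover $g$ of degree four with $\sigma_g=\sigma_f$ and $V_g=B\setminus V_f$. It sends the pair of points of $A$ with a common $f$-image to one point of $V_f$, and the other three points of $A$ to the other point of $V_f$. If $f$ is rational, so is $g$.
\end{prop}

\pf The map $K(z)=(z^2+z^{-2})/2$ has degree four and critical values $\infty,1,-1$. It is invariant under $z\mapsto-z$ and $z\mapsto1/z$. Consider parameters $r,s$ for which
\[ B_{r,s}=\{\infty,\,1,\,-1,\,K(r),\,K(s)\}\]
has five points. Then
\[ A_{r,s}=\{r,\,-r,\,s,\,1/s,\,-1/s\}\]
also has five points, and $K:(\rs,A_{r,s})\to(\rs,B_{r,s})$ is admissible.

The M\"obius transformation $m(z)=r(z-s)/(sz-r^2)$ satisfies
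\[ m(s)=0,\quad m(\pm r)=\mp1,\quad m(1/s)=\frac{s-1/s}{r-1/r}=:u,\quad m(-1/s)=\frac{s+1/s}{r+1/r}=:v.\]
Define a quadratic rational map $F=F_{r,s}$ by
\[ \frac{F(z)-K(s)}{F(z)-K(r)}=m(z)^2.\]
Its critical values are $K(s)$ and $K(r)$, and $s$ is a critical point. Since
\[ u^2=\frac{1-K(s)}{1-K(r)},\qquad v^2=\frac{-1-K(s)}{-1-K(r)},\]
we have $F(\pm r)=\infty$, $F(1/s)=1$ and $F(-1/s)=-1$. So $F$ is also an admissible cover $(\rs,A_{r,s})\to(\rs,B_{r,s})$.

As $(r,s)$ varies slightly, $B_{r,s}$ sweeps out an open set in moduli space, because $r$ and $s$ are not critical points of $K$. By isotopy lifting, the pullback maps of both covers send the nearby configuration $B_{r',s'}$ to the nearby configuration $A_{r',s'}$. So $\sigma_F=\sigma_K$ on an open set, and hence everywhere.

It remains to put $f$ in this form. Choose $\varphi$ sending the three regular values in $B$ to $\infty,1,-1$, where $\infty$ is the one with two preimages in $A$. Choose $r,s$ so that $K(s)$ is the position of the value of the marked critical point and $K(r)$ is that of the other critical value. A quadratic rational map is determined by its critical values up to precomposition with a M\"obius transformation, so $\varphi\circ f=F_{r,s}\circ\psi$ for some homeomorphism $\psi$. In the coordinate $m$, the marked set is $\{0,1,-1,\epsilon u,\epsilon'v\}$ for some signs $\epsilon,\epsilon'$. Replacing $s$ by $1/s$ changes the sign of $u$ alone, and replacing it by $-1/s$ changes the sign of $v$ alone. We may therefore assume $\psi(A)=A_{r,s}$. Put $g=\varphi^{-1}\circ K\circ\psi$. If $f$ is rational, $\varphi$ and $\psi$ can be taken to be M\"obius transformations.
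\qed

Note that $(u,v)$ are coordinates on $\MMM_A$ and $(u^2,v^2)$ are coordinates on $\MMM_B$. So $\sigma_f$ is a local biholomorphism.

\subsection{Proof of Theorem \ref{thm:quadratic}}

If $\#P\geq6$, Theorem \ref{thm:main} applies. If $\#P=3$, then $f\circ f$ has the same invariants as $f$. If $\#P=4$, so does $f\circ L$, where $L$ is topologically conjugate to a flexible Latt\`es map and has postcritical set $P$.

Let $\#P=5$. Each of the three regular values in $P$ has a preimage in $P$. Each of the remaining two points of $P$ is either critical or a second preimage of a regular value. Some regular value has only one preimage in $P$, and moving it shows that $\sigma_f$ is nonconstant. By Theorem \ref{thm:same} we need only consider covers $g$ with $\sigma_g=\sigma_f$.
\gap

\noindent{\bf One critical point in $P$.}
Take $g$ from Proposition \ref{prop:example}. It sends three points of $P$ to some $v_1\in V_f$ and the other two to $v_2\in V_f$. The three-point set $V_g$ meets the first group, so $v_1$ is postcritical for $g$. The four-point set $V_g\cup\{v_1\}$ meets the second group, so $v_2$ is postcritical too. Thus $g$ is a Thurston map with postcritical set $P$.
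\gap

\noindent{\bf No critical point in $P$.}
Choose coordinates in (\ref{eqn:diagram}) with $F(x)=x^2$, marked points $\pm a_1,\pm a_2,a_3$ in the domain, and $b_i=a_i^2$. Let
\[ q_0=\frac{dy^2}{y(y-b_1)(y-b_2)},\qquad q=F^*q_0=\frac{4\,dx^2}{(x^2-b_1)(x^2-b_2)}.\]
By (\ref{eqn:push}), $G_*q=2q_0$, which has the same norm as $q$. By Lemma \ref{lem:equality}, $G^*q_0$ is a constant multiple of $q$. Now $q$ has no zeros, and $q_0$ has neither a zero nor a pole at $b_3$. So $b_3$ is a regular value of $G$, and none of $\pm a_1,\pm a_2$ maps to it. The map $\pi\circ\sigma_g=\pi\circ\sigma_f$ depends on the position of $b_3$, so some marked point does map to it, and $G(a_3)=b_3$. By Lemma \ref{lem:common}, $g$ is isotopic to $f$.
\gap

\noindent{\bf Both critical points in $P$.}
Let $a_0,a_1,a_2$ be the other points of $P$, and $b_i=f(a_i)$. Suppose $D\cap P=\{b_0,b_1,b_2\}$ and $\xi$ is a branch of $f^{-1}$ over $D$ with $\xi(b_i)=a_i$.
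\gap

\noindent{\bf Claim:} $g$ shares $\xi$.
\gap

We use the rescaling of \S 4, with $\varphi$ chosen to send the critical values to $-2$ and $\infty$. Put $t=2n$. We may take $F_n(x)=x+x^2/(4t)$, with $\xi_n$ the branch fixing $0$. Its critical points $-2t,\infty$ are marked, and their values are $-t,\infty$. Here $Z=\{z_{b_0},z_{b_1},z_{b_2},\infty\}$, and Lemma \ref{lem:limit} gives
\[ G^*q=cq,\qquad q=\frac{dx^2}{\prod_i(x-z_{b_i})},\qquad c=\deg G.\]
Comparing poles shows that $G$ maps $Z$ into $Z$, with local degree one at each point of $Z$. Moreover, $G$ lifts to an affine map with derivative $\sqrt c$ on the torus branched over $Z$. A real number that multiplies a lattice into itself is an integer, so $c$ is a perfect square.

Suppose $G(\infty)=z_{b_i}$. By Lemma \ref{lem:branch}, for large $n$ the map $G_n$ sends a fixed neighborhood of $\infty$ injectively into a small disk about $z_{b_i}$. The marked points $-2t$ and $\infty$ both lie in that neighborhood, so both map to $z_{b_i}$, which is impossible. Hence $G(\infty)=\infty$, and $G^*q=cq$ gives $G(x)=x/c+O(1)$ near $\infty$.

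Fix $R>1$ so large that the branch of $G^{-1}$ at $\infty$ maps $\{|z|=R\}$ to a Jordan curve that avoids $E$ and surrounds $\{|x|\leq3cR/4\}$. For large $n$, the map $G_n$ has a nearby inverse branch along this circle. It continues univalently over the ring
\[ \Omega_n=\C\setminus\bigl(\{|z|\leq R\}\cup(-\infty,-t]\bigr),\]
which contains no point of $\varphi_n(P)$. The image of $\Omega_n$ lies outside the image of the circle and omits the marked points. So it separates $\{|x|\leq3cR/4\}$ from $\{-2t,\infty\}$.

By Gr\"otzsch's theorem \cite[Chapter III]{Ahl}, the largest modulus of a ring with this separation property is attained by the complement of that disk and the ray $(-\infty,-2t]$. The modulus of such a slit ring is a strictly increasing function of the ratio of the distance from $0$ to the slit to the radius of the disk. Therefore
\[ \frac tR\leq\frac{2t}{3cR/4},\]
that is, $c\leq8/3$. So $c=1$, and $G$ is a translation preserving $Z$. Thus $G=\id$, and Lemma \ref{lem:identity} proves the claim.
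\gap

Let $p$ be a critical point of $f$, and number the $a_i$ so that $g(p)\neq b_1$. Given an arc $\alpha_2$ from $b_0$ to $b_2$ with $e_f(\alpha_2)=a_2$, Lemma \ref{lem:arcs}(a) provides an arc $\alpha_1$ to $b_1$, meeting it only at $b_0$, with $e_f(\alpha_1)=a_1$. Apply the claim to a disk neighborhood of $\alpha_1\cup\alpha_2$. It shows that the $a_i$ are noncritical for $g$, that $g(a_i)=b_i$, and that $e_g(\alpha_2)=a_2$. By Proposition \ref{prop:regular}, $b_1$ is a regular value of $g$. Lemma \ref{lem:common}, applied to $a_1$ and the three points $a_0,a_2,p$, shows that $g$ is isotopic to $f$.
\qed

\noindent{\bf Remark:} In degree at least three, Pilgrim's question remains open for maps outside the scope of Theorem \ref{thm:torelli}. These include all maps with $P=V_f$, and so all sufficiently high iterates of any Thurston map. We do not know whether two nonisotopic covers can have a common pullback map of rank three or more.

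\end{document}
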